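\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\let\eps\varepsilon
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\NN{\mathcal{N}}

\title[Jigsaw percolation on general social networks]{The threshold for jigsaw percolation on general social networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 05C80, 60C05}
\keywords{jigsaw percolation, sharp threshold, successive vertex orderings}

\begin{document}

\begin{abstract}
In jigsaw percolation each person in a social network holds one piece of a puzzle, and two groups merge when they are linked both by an acquaintance and by a pair of pieces that fit together. Brummitt, Chatterjee, Dey and Sivakoff asked which networks can solve a puzzle. So far, thresholds have been found only for binomial random networks. We hand out the pieces at random to the $n$ vertices of an arbitrary graph $G$ whose degrees are within a factor $n^{o(1)}$ of one another, and show that the outcome is decided by one number: the probability $Q(G)$ that every initial segment of a random ordering of $G$ is connected. If $Q(G)\geq n^{-1+\eps}$, then $G$ solves any connected puzzle with high probability. If $Q(G)\leq n^{-1-\eps}$, then with high probability it fails to solve the cycle. The proof rests on an inequality, valid for all graphs, which shows that growing one cluster a vertex at a time is an essentially optimal way to assemble a path. As applications we find sharp thresholds for inhomogeneous and for geometric networks.
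\end{abstract}

\maketitle

\section{Introduction}

Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS} introduced jigsaw percolation in order to study the question in the title of their paper: what social networks can collaboratively solve a puzzle? Their model is the following.

\begin{definition}\label{def:jigsaw}
Let $G$ (the \emph{people graph}, or \emph{network}) and $H$ (the \emph{puzzle}) be graphs on the same vertex set. Start with the partition into singletons, whose parts are called \emph{clusters}. As long as some two clusters are joined both by an edge of $G$ and by an edge of $H$, choose such a pair and merge it. We say that $G$ \emph{solves} $H$ if only one cluster remains at the end.
\end{definition}

An available merge stays available until its two sets lie in one cluster, so the final partition does not depend on the choices made. Every cluster is connected in both graphs, and is assembled using only the edges inside it.

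Much is known when $G$ is the binomial random graph $\mathcal G(n,p)$. It was shown in~\cite{BCDS} that any connected puzzle is solved with high probability if $p\geq(\pi^2/6+\eps)/\log n$. Gravner and Sivakoff~\cite{GS} proved that this constant is sharp for the cycle $C_n$, known as the \emph{ring puzzle}, and found the order of the threshold for several other puzzles. When the puzzle is an independent binomial random graph, Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS} showed that the threshold for the product of the two edge probabilities has order $1/(n\log n)$, provided both graphs are dense enough to be connected. Cooley, Kapetanopoulos and Makai~\cite{CKM} sharpened this to $1/(4n\log n)$, and there are versions for hypergraphs~\cite{BCKK} and for more than two graphs~\cite{CG}.

All these results rely on the independence of the edges of the network. The only result we know of for other networks is a negative one from~\cite{BCDS}: configuration models with power-law exponent $\alpha>2$ cannot solve puzzles of bounded degree.

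In this paper the network is an arbitrary graph. The vertices of $G$ (the people) are matched with the vertices of $H$ (the pieces) by a \emph{uniformly random bijection}. For $\mathcal G(n,p)$, or any other random graph whose law is invariant under relabelling, this is the model studied before.

A sequence of vertices is \emph{successive} if every term except the first is adjacent to an earlier term. Let $Q_k(G)$ be the probability that the first $k$ terms of a uniformly random ordering of $V(G)$ are successive. Thus $Q_k(G)$ is non-increasing in $k$. For a graph on $n$ vertices, put
\[
Q(G):=Q_n(G).
\]
Exact formulas for this quantity were given by Fang, Huang, Pach, Tardos and Zuo~\cite{FHPTZ} for certain highly regular graphs, and by Agrawal, Erturk and Louis~\cite{AEL} in general. Our main result is that it determines which networks can solve every puzzle. We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. All limits are as $n\to\infty$, and the graphs depend on $n$.

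\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for graphs $G$ on $n$ vertices with $\Delta(G)\leq n^{\gamma}\delta(G)$.
\begin{enumerate}
\item[(i)] If $Q(G)\geq n^{-1+\eps}$, then $\P(G\text{ solves }H)\to1$ for every connected puzzle $H$ on $n$ vertices.
\item[(ii)] If $Q(G)\leq n^{-1-\eps}$, then $\P(G\text{ solves }C_n)\to0$.
\end{enumerate}
\end{theorem}

In short, the ring is the hardest puzzle for every such network, and the threshold lies at $Q(G)=1/n$. The theorem covers, in particular, all regular graphs and all graphs of minimum degree $n^{1-o(1)}$. It does not describe the window $Q(G)=n^{-1+o(1)}$, and particular puzzles may be easier than the ring.

Some condition on the degrees is needed.\footnote{Attach $m=\lceil\log\log n\rceil$ pendant vertices to distinct vertices of $K_{n-m}$. Then $Q(G)\geq2^{-m}$. If the ring is solved, then the first cluster with two pendant vertices contains exactly two, which are consecutive among the pendant vertices round the ring, and it also contains both their neighbours. Such a pair exists with probability $O(1/m)$.} Without any such condition, the same criterion still determines the size of the largest cluster, up to a small power of $n$.

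\begin{theorem}\label{thm:cluster}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for the ring puzzle, for every graph $G$ on $n$ vertices and every $2\leq k\leq n^\gamma$.
\begin{enumerate}
\item[(i)] If $Q_k(G)\geq n^{-1+\eps}$, then with high probability some cluster reaches size at least $k$.
\item[(ii)] If $Q_k(G)\leq n^{-1-\eps}$, then with high probability no cluster does.
\end{enumerate}
\end{theorem}

The number $Q(G)$ is often easy to estimate. Here are three examples, in which `solves every puzzle' means that the conclusion of Theorem~\ref{thm:main}~(i) holds, and `fails' means that the conclusion of (ii) holds.

\begin{corollary}\label{cor:examples}
Let $\eps,c>0$ and $0<h\leq1$ be fixed.
\begin{enumerate}
\item[(a)] Every graph with $\Delta(G)\leq(1-\eps)n/\log n$ fails. Every $d$-regular graph with second largest eigenvalue at most $(1-h)d$ and with $d\geq\big(\pi^2/(6h)+\eps\big)n/\log n$ solves every puzzle.
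\item[(b)] Place $n$ people round a circle and join those at distance at most $r$, where $r\sim cn\log\log n/\log n$. This network solves every puzzle if $c>1$, and fails if $c<1$.
\item[(c)] Let $\xi$ be a positive random variable bounded away from $0$ and $\infty$. Give the people independent weights $\xi_v$ distributed as $\xi$ and, as in~\cite{NR}, join each pair $uv$ independently with probability $1-e^{-p\xi_u\xi_v}$, where $p=c/\log n$. Define $\theta(y)>0$ for $y>0$, and then $\lambda_\xi$, by
\[
\E\big[(1-e^{-y\xi})e^{\theta(y)\xi}\big]=1\qquad\text{and}\qquad\lambda_\xi:=\int_0^\infty\theta(y)\,dy .
\]
This network solves every puzzle if $c>\lambda_\xi$, and fails if $c<\lambda_\xi$.
\end{enumerate}
\end{corollary}

Taking $\xi\equiv1$ in (c) gives $\lambda_\xi=\pi^2/6$, the threshold of~\cite{BCDS,GS}. At the end of the paper we also give a short direct argument for the power-law exponents $1<\alpha<2$, which lie outside Theorem~\ref{thm:main}. It disproves the conjecture of~\cite{BCDS} that these networks solve every puzzle of bounded degree.

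Part (i) of each theorem is short. It uses growth by one vertex at a time, as in~\cite{BCDS,GS} and in the 1-by-1 algorithm of~\cite{BRSS}. The difficulty lies in part (ii), where we must show that no network gains much from merging large clusters with each other. For a graph $F$ on $k$ vertices, let $P(F)$ be the probability that $F$ solves the path on $k$ vertices.

\begin{theorem}\label{thm:ineq}
For every $0<\eps<1$ there is a constant $C$ such that every graph $F$ on $k\geq2$ vertices satisfies
\[
Q(F)\leq P(F)\leq k^{C}\,Q(F)^{1-\eps}.
\]
\end{theorem}

The first inequality is trivial. In the second, neither loss can be removed. For a star, $P(F)=1$ and $Q(F)=2/k$. For a path, $k!\,Q(F)=2^{k-1}$, whereas $k!\,P(F)$ is the number of separable permutations, which is $(3+2\sqrt2+o(1))^k$ (see~\cite{SS}).

\section{Proof of part (i) of Theorem~\ref{thm:main}}

We may assume that $\eps<1$. We start with the observation that disjoint sets of pieces behave almost independently.

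\begin{lemma}\label{lem:trials}
Let $k^2=o(n)$, and let a proportion $z$ of the ordered $k$-tuples of distinct people be declared successful. Fix $m$ disjoint ordered $k$-tuples of pieces, where $mz\to\infty$. Then with high probability one of them is held by a successful tuple.
\end{lemma}

\begin{proof}
The holders of two of the tuples are distributed as two independent uniform tuples conditioned to be disjoint. Both are therefore successful with probability at most $z^2/(1-k^2/n)$. Now apply Chebyshev's inequality.
\end{proof}

Theorem~\ref{thm:cluster}~(i) follows at once, for $\gamma<\eps/2$, by taking $\lfloor n/k\rfloor$ disjoint arcs of the ring: an arc whose holders are successive merges one vertex at a time.

Next we record two estimates. If $k\to\infty$, $k=O(\log n)$ and $\Delta(G)\leq n/k$, then
\begin{equation}\label{eq:sparse}
Q_k(G)\leq\prod_{i=1}^{k-1}\frac{i\Delta(G)}{n-i}\leq e^{-k+o(k)}.
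\end{equation}
Call a set of people \emph{dominating} if every person has a neighbour in it, and let $Q_k^*(G)$ be the probability that the first $k$ terms of a random ordering are successive and dominating. Then
\begin{equation}\label{eq:dom}
Q_k^*(G)\leq Q(G)\leq Q_k(G)\leq Q_k^*(G)+ne^{-k\delta(G)/n}.
\end{equation}
When the puzzle is connected, a cluster that contains a dominating set can merge with any cluster adjacent to it in the puzzle, so the puzzle is solved. (Such sets are called unstoppable in~\cite{GS}.)

A graph with $\Delta(G)\leq n^\gamma\delta(G)$ falls into one of two cases.
\begin{itemize}
\item In the \emph{sparse case}, $\Delta(G)\leq n/(2\log n)$. We put $k:=\lfloor2\log n\rfloor$, and \eqref{eq:sparse} gives $Q(G)\leq Q_k(G)\leq n^{-2+o(1)}$.
\item In the \emph{dense case}, $\delta(G)\geq n^{1-\gamma}/(2\log n)$. We put $k:=\lceil n^{2\gamma}\rceil$, and the last term in \eqref{eq:dom} is smaller than any power of $n$.
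\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $\gamma\leq\eps/7$. The hypothesis excludes the sparse case, so $Q_k^*(G)\geq n^{-1+\eps}/2$ for large $n$. Fix a rooted spanning tree $T$ of $H$. Call a set of $k$ pieces a \emph{trial} if it is connected in $T$ or consists of children of a single vertex.

Take a maximal family of disjoint trials, say $m$ of them, with union $U$. By maximality, each component of $T-U$ has fewer than $k$ vertices, and each vertex has fewer than $k$ children outside $U$. The top vertex of a component of $T-U$ is the root or a child of a vertex of $U$. Hence $n\leq mk+(1+mk^2)k$, so $m\geq(n-k)/(2k^3)$ and $mQ_k^*(G)\to\infty$.

Order each connected trial so that it is successive in $T$, and order the other trials arbitrarily. By Lemma~\ref{lem:trials}, with high probability the holders of some trial are successive and dominating in $G$. If this trial is connected, then it merges one vertex at a time. Otherwise, the holder of the common parent has a neighbour in the trial, by domination, and merges with it. The rest of the trial then follows, since it is connected in $G$ and all its pieces fit the parent. In both cases a cluster contains a dominating set.
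\end{proof}

\section{Proof of part (ii) of Theorem~\ref{thm:main}}

Almost all of this section is devoted to Theorem~\ref{thm:ineq}. Fix $0<\eps<1$ and a graph $F$ on $k\geq2$ vertices. Let $q$ be a power of $2$ so large that
\begin{equation}\label{eq:q}
A:=(1400B)^{1/\eps}\leq\frac q{40},\qquad\text{where}\quad B:=2\log_2q+8 .
\end{equation}
Constants implicit in $O(\cdot)$ depend only on $\eps$.

Give the vertices of $F$ independent uniform \emph{positions} $\omega(v)\in[0,1)$, and lay the path puzzle along them from left to right. For $I\subset[0,1)$, write $|I|$ for its measure and $V(I)$ for the set of vertices with positions in $I$. All intervals are half-open. Call $\omega$ \emph{good} if the puzzle is solved and any two positions differ by at least $1/(2k^2)$. The second condition has probability at least $1/2$ and is independent of the order of the positions, so
\begin{equation}\label{eq:good}
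P(F)\leq2\,\P(\omega\text{ is good}).
\end{equation}
All arbitrary choices below are made according to some fixed rule.

It is easy to rearrange a solved configuration into a successive ordering at the cost of a constant factor for each vertex; see Lemma~\ref{lem:sigma}. This is far too wasteful, because $k$ may be much larger than $\log(1/Q(F))$. Our aim is to pay a constant factor only for \emph{fresh} vertices, meaning those that appear in the new ordering very soon after their first neighbour. Such vertices are rare, because each of them could have appeared at any of the many earlier times, and the ordering would then not have been successive.

The proof has three parts. In Part~I we cut $[0,1)$ into short intervals and list them, using one of only $k^{O(1)}$ lists, in roughly the order in which they are assembled. This coarse description of the merge tree is in the spirit of Holroyd's hierarchies~\cite{Hol}, which were adapted to the ring in~\cite{GS}. In Part~II an algorithm runs through the list and builds a single connected set, moving a vertex out of turn only if it is fresh or is needed by a fresh vertex. In Part~III we compare probabilities.

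\subsection{Part I}

Fix a good $\omega$ and a sequence of merges that solves the puzzle. Cut $[0,1)$ at the midpoints between consecutive positions. Each cluster then corresponds to an interval, and these intervals form a binary tree with root $[0,1)$. Extend this tree indefinitely by halving every interval that contains at most one position, and call its members \emph{nodes}. If both children of a node contain vertices, then some edge of $F$ joins their vertex sets.

The \emph{major} child of a node is the longer one; in a tie we prefer a child that contains a vertex. Following major children from the root gives the \emph{major branch}. Each node on it is at least half as long as its parent, the lengths tend to $0$, and all its nodes contain the position of one vertex, which we call $\rho$.

\begin{lemma}\label{lem:sigma}
There is an ordering $\sigma$ of $V(F)$, starting with $\rho$, in which every set $V(N)$, for $N$ a node, is consecutive and successive. Moreover, to each ordering of a set $L$ of $d$ vertices one can assign a list of at most $8^d$ orderings of $L$, independent of $\omega$, with the following property: if $\sigma$ induces the given ordering on $L$, then the left-to-right ordering of $L$ is on the list.
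\end{lemma}

\begin{proof}
We order $V(N)$ recursively, starting from any prescribed vertex $r$. Suppose that $|V(N)|\geq2$, and let $N'$ and $N''$ be the children of $N$, where $r\in V(N')$. Choose $r''\in V(N'')$ with a neighbour in $V(N')$. List $V(N')$ starting from $r$, and then $V(N'')$ starting from $r''$. Applying this to the root, with $r=\rho$, gives $\sigma$.

The tree of nodes induces a binary tree with leaf set $L$, and the two orderings of $L$ differ by exchanging the children at some of its internal vertices. There are at most $4^d$ plane binary trees with $d$ leaves, and at most $2^d$ sets of exchanges.
\end{proof}

A \emph{schedule} consists of a partition of $[0,1)$ into intervals $J_0,\dots,J_M$, listed in some order, and sets $Y_j,Z_j\subset[0,1)$ for $1\leq j\leq M$, subject to the following conditions. Write $w_j:=|J_j|$, $w_{M+1}:=0$ and $t_j:=w_0+\dots+w_{j-1}$. We require that $w_0\leq1/k$ and that, for $1\leq j\leq M$,
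\begin{equation}\label{eq:schedule}
w_j\leq\frac{8t_j}q,\qquad w_{j+1}\leq4w_j,\qquad|Z_j|\leq Bw_j,\qquad|Y_j|\leq8qw_j .
\end{equation}

\begin{lemma}\label{lem:part1}
There is a set of $k^{O(1)}$ schedules, each with $M=O(\log k)$, such that for every good $\omega$ one of them has the following properties. We have $V(J_0)=\{\rho\}$, and there are families $\NN_1,\dots,\NN_{M+1}$, each of at most $B$ nodes, with $\NN_{M+1}=\{[0,1)\}$, such that for $1\leq j\leq M$:
\begin{enumerate}
\item[(a)] every node of $\NN_j$ is contained in $J_0\cup\dots\cup J_{j-1}$;
\item[(b)] every point of $J_0\cup\dots\cup J_j$ lies in $Z_j$ or in a node of $\NN_j$;
\item[(c)] some node contained in $Y_j$ contains $\omega(\rho)$ and all the nodes of $\NN_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the least integer with $4^S\geq8k^2$, and put $\lambda_s:=4^{s-S}$. An \emph{$s$-cell} is a dyadic interval of length $\lambda_s/q$. For $0\leq s\leq S$, let $X_s$ be the first node on the major branch of length at most $\lambda_s$, and let $W_s$ be the union of the $(s+1)$-cells that meet $X_s$. Then $W_0\subset\dots\subset W_S=[0,1)$ and
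\begin{equation}\label{eq:W}
\lambda_s/2<|X_s|\leq|W_s|\leq2\lambda_s .
\end{equation}
Put $J_0:=W_0$. Its length is at most $1/(4k^2)$, so $V(J_0)=\{\rho\}$.

The remaining intervals are listed in phases $s=1,\dots,S$. Phase $s$ lists the $s$-cells in $W_s\setminus W_{s-1}$, of which there are at least one and at most $2q$, by~\eqref{eq:W}. To define their order, call a node \emph{large} if it is contained in $X_s$ and has length at least $\lambda_s/q$. Visit the large nodes in post-order, major children first. That is, to treat a large node we treat its major child, then its other child (in each case only if the child is large), and finally visit the node itself. On visiting $N$, list those $s$-cells that meet $N$, are not in $W_{s-1}$, and have not yet been listed. When all large nodes have been visited, list the remaining $s$-cells of $W_s$. The node $X_{s-1}$ is large, and it and its large descendants are visited first, without any cell being listed.

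Suppose that $J_j$ is listed during the visit to $N$. Let $\NN_j$ consist of the maximal nodes among those visited before $N$ in this phase. Then (a) holds. Each member of $\NN_j$ is either a child of $N$, or the major sibling of a node on the path from $X_s$ to $N$. Every step of this path to a non-major child at least halves the length, so
\[
|\NN_j|\leq2+\log_2q .
\]
Let $Z_j$ be the union of those $s$-cells in $J_0\cup\dots\cup J_j$ that are not contained in a node of $\NN_j$, so that (b) holds. Every $s$-cell in $J_0\cup\dots\cup J_j$ meets either a node of $\NN_j$ or a child of $N$ that is not large. (The cells of $W_{s-1}$ meet $X_{s-1}$.) At most two cells meet a given node without being contained in it, and at most two meet a given child that is not large. Hence $Z_j$ consists of at most $2|\NN_j|+4\leq B$ cells.

If $J_j$ is one of the remaining cells at the end of the phase, put $\NN_j:=\{X_s\}$ and define $Z_j$ in the same way. It then consists of at most $8$ cells. Finally, for every $j$ in phase $s$, put $Y_j:=W_{s'}$, where $s':=\min\{s+1,S\}$. Then (c) holds with the node $X_{s'}$.

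For $j$ in phase $s$ we have $w_j=\lambda_s/q$, $t_j\geq|W_{s-1}|\geq\lambda_s/8$ and $|Y_j|\leq8\lambda_s$. As no phase is empty, \eqref{eq:schedule} follows. Also $M\leq2qS=O(\log k)$. Given $W_s$, there are $O(1)$ possibilities for $W_{s-1}$, for the order of the cells in phase $s$, and for the sets $Z_j$ in that phase. So the number of schedules that can arise is $e^{O(S)}=k^{O(1)}$.
\end{proof}

\subsection{Part II}

A \emph{labelling} is a map $a\colon V(F)\to\{0,\dots,M\}$ such that exactly one vertex has label $0$ and, for each $j$, the vertices with labels at most $j$ induce a connected graph. If $a(v)\geq1$, let $f(v)$ be the least label of a neighbour of $v$, so that $f(v)\leq a(v)$, and call $v$ \emph{fresh} if $f(v)\geq a(v)-1$. For $j\geq1$, split the vertices with label $j$ into
\begin{equation}\label{eq:DL}
D_j:=\{v:a(v)=j,\ f(v)<j\}\qquad\text{and}\qquad L_j:=\{v:a(v)=f(v)=j\}.
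\end{equation}
An ordering of $L_j$ is \emph{valid} if each vertex of $L_j$ has a neighbour in $D_j$ or an earlier neighbour in $L_j$. All these notions depend on $a$ and $F$ only. A path is \emph{increasing} in an ordering if its vertices appear in that order along it.

\begin{lemma}\label{lem:part2}
Let $\omega$ be good, and take the schedule given by Lemma~\ref{lem:part1}. There is a labelling $a$ with $a(\rho)=0$ such that, for each $1\leq j\leq M$, there are sets $K_j\subset D_j$ and $T_j\subset L_j$ and an integer $\ell_j\geq0$ with the following properties.
\begin{enumerate}
\item[(a)] The vertices of $K_j\cup T_j$ have positions in $Y_j$. Every other vertex with label $j$ has its position in $Z_j$ if it is fresh, and in $J_j$ if it is not.
\item[(b)] We have $|K_j|\leq B$, and each vertex of $K_j$ is the only neighbour in $D_j$ of some vertex of $L_j$.
\item[(c)] The ordering that $\sigma$ induces on $L_j$ is valid. Moreover $|T_j|\leq B\ell_j$, and $F[L_j]$ contains an induced path on $\ell_j$ vertices that is increasing in $\sigma$.
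\end{enumerate}
\end{lemma}

The labelling is produced by an algorithm which opens the intervals $J_1,J_2,\dots$ in turn. A vertex in an open interval waits until it can be attached to the set built so far. To keep the waiting vertices inside the small sets $Z_j$, we attach all the nodes of $\NN_{j+1}$ at step $j$. This may require us to bring forward a few paths from intervals that are not yet open.

\begin{definition}\label{def:alg}{\bf (The queueing algorithm.)}
Put $R_0:=\{\rho\}$, and give $\rho$ the label $0$. At step $j=1,\dots,M$, call a vertex outside $R_{j-1}$ \emph{near} if it has a neighbour in $R_{j-1}$, and \emph{far} otherwise. Then proceed as follows.
\begin{enumerate}
\item Let $O_j$ be the set of near vertices with positions in $J_0\cup\dots\cup J_j$.
\item Consider each $N\in\NN_{j+1}$ for which $V(N)$ is non-empty and its first vertex in $\sigma$, say $r(N)$, is far. Choose a shortest path $z_0z_1\dots z_\ell$ in $F[V(Y_j)]$, increasing in $\sigma$, such that $z_0$ is near, $z_1,\dots,z_\ell$ are far, and $z_\ell=r(N)$. Call $z_0$ its \emph{head} and $z_1\dots z_\ell$ its \emph{tail}. Let $T_j$ be the union of the tails, and let $\ell_j$ be the largest number of vertices in a tail, or $0$ if there are no tails.
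\item Let $L_j$ consist of $T_j$ and all far vertices with positions in nodes of $\NN_{j+1}$.
\item Let $K_j$ be a minimal set of heads such that the first vertex of every tail has a neighbour in $O_j\cup K_j$. Put $D_j:=O_j\cup K_j$.
\item Put $R_j:=R_{j-1}\cup D_j\cup L_j$, and give the vertices of $D_j\cup L_j$ the label $j$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:part2}]
First we check that the paths in (2) exist. By Lemma~\ref{lem:part1}~(c) and Lemma~\ref{lem:sigma}, there is an increasing path from $\rho$ to $r(N)$ in $F[V(Y_j)]$. The last vertex on it that is not far has a far neighbour, so it is near, and the part of the path starting at this vertex has the required form. A shortest such path is induced, since a chord would give a shorter one.

The nodes of $\NN_{j+1}$ lie in $J_0\cup\dots\cup J_j$, so each of their vertices is in $R_{j-1}$, $O_j$ or $L_j$. Thus
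\begin{equation}\label{eq:done}
V(N)\subset R_j\qquad\text{for all }N\in\NN_{j+1}.
\end{equation}
This also holds for $j=0$, because $V(J_0)=\{\rho\}$. Taking $j=M$ shows that every vertex is labelled.

Next we show that each $v\in L_j$ has a neighbour in $D_j$ or a $\sigma$-earlier neighbour in $L_j$. If $v$ lies on a tail, this follows from (2) and (4). Otherwise $v\in V(N)$ for some $N\in\NN_{j+1}$, and $v\neq r(N)$. So $v$ has a $\sigma$-earlier neighbour $u\in V(N)$. Now $u\notin R_{j-1}$, since $v$ is far, and hence $u\in D_j\cup L_j$ by~\eqref{eq:done}. As the vertices of $D_j$ are near, it follows that every $F[R_j]$ is connected. So $a$ is a labelling, the sets $D_j$ and $L_j$ agree with~\eqref{eq:DL}, and $\sigma$ is valid on $L_j$. There are at most $B$ paths at each step, which gives the rest of (c). Together with the minimality of $K_j$, it also gives (b).

For (a), heads and tails lie in $V(Y_j)$ by construction. Any other vertex $v$ with label $j$ has $\omega(v)\in J_0\cup\dots\cup J_j$. Since $v\notin R_{j-1}$, its position is not in a node of $\NN_j$, by~\eqref{eq:done}. So $\omega(v)\in Z_j$, by Lemma~\ref{lem:part1}~(b). If $v$ is not fresh, then $j\geq2$ and $v$ was already near at step $j-1$. Since $v\notin O_{j-1}$, we must have $\omega(v)\in J_j$.
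\end{proof}

\subsection{Part III}

Fix a schedule. For a labelling $a$, let $m(a)$ be the number of fresh vertices, and put
\[
\pi(a):=\prod_{v\in V(F)}w_{a(v)} .
\]
Let $\Phi(a)$ be the probability of obtaining a successive ordering when the vertices are listed in order of their labels, with ties broken uniformly at random. If the vertices choose their labels independently, taking $j$ with probability $w_j$, then the ordering so obtained is uniform. Therefore
\begin{equation}\label{eq:Q}
\sum_a\pi(a)\Phi(a)\leq Q(F),
\end{equation}
where, here and below, the sum is over labellings. The next lemma makes precise the statement that fresh vertices are rare.

\begin{lemma}\label{lem:fresh}
We have $\sum_a\pi(a)A^{m(a)}\leq1$.
\end{lemma}

\begin{proof}
We describe a random procedure, which is allowed to abort, that outputs each labelling $a$ with probability $\pi(a)A^{m(a)}$. First choose a vertex to receive label $0$, taking each with probability $w_0\leq1/k$. Then repeatedly \emph{process} a labelled, unprocessed vertex of least label, say $f$. To do so, give each of its unlabelled neighbours, independently, a label $j\geq\max\{f,1\}$, choosing $j$ with probability $Aw_j$ if $j\leq f+1$ and with probability $w_j$ otherwise. With the remaining probability, abort.

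This is well defined. Indeed, by \eqref{eq:q} and~\eqref{eq:schedule}, for $f\geq1$ the probabilities add up to at most
\[
1-t_f+A(w_f+w_{f+1})\leq1-t_f+40At_f/q\leq1,
\]
and for $f=0$ to at most $1-w_0+Aw_1\leq1$.

Now fix a labelling $a$, and follow the procedure as long as its choices agree with $a$. Each set $\{v:a(v)\leq j\}$ is connected and contains the first vertex, so it is completely processed before any vertex of larger label. Hence every vertex $v$ other than the first is labelled while a neighbour of label $f(v)$ is being processed. It receives the label $a(v)$ with probability $Aw_{a(v)}$ if it is fresh, and with probability $w_{a(v)}$ if it is not.
\end{proof}

The vertices on the tails are moved further than the others, at a cost of $8q$ each, which is too much for Lemma~\ref{lem:fresh}. This is compensated by the scarcity of long increasing induced paths. The count in the following proof is the argument of Pippenger and Golumbic~\cite{PG}.

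\begin{lemma}\label{lem:paths}
Let $\ell\geq0$. In any graph on $d\geq1$ vertices, the proportion of orderings in which some induced path on $\ell$ vertices is increasing is at most $\psi_\ell:=(2d)^\ell/(\ell!)^2$.
\end{lemma}

\begin{proof}
We may assume that $\ell\geq2$. Choose $z_1$ uniformly at random. Then, for as long as possible, choose $z_{i+1}$ uniformly from the set $U_i$ of neighbours of $z_i$ that are neither equal nor adjacent to any of $z_1,\dots,z_{i-1}$. The sets $U_i$ are disjoint, so
\[
\prod_{i<\ell}|U_i|\leq\Big(\frac d{\ell-1}\Big)^{\ell-1}\leq\frac{d^{\ell-1}}{(\ell-1)!}.
\]
Thus each induced path $z_1\dots z_\ell$ is produced with probability at least $(\ell-1)!/d^\ell$, and there are at most $d^\ell/(\ell-1)!\leq(2d)^\ell/\ell!$ such paths. Each is increasing in a proportion $1/\ell!$ of the orderings.
\end{proof}

\begin{lemma}\label{lem:weight}
Fix one of the schedules from Lemma~\ref{lem:part1}, and a labelling $a$. The probability that $\omega$ is good and gives rise to this schedule and this labelling is at most
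\[
k^{O(1)}\,\pi(a)\,(1400B)^{m(a)}\,\Phi(a)^{1-\eps}.
\]
\end{lemma}

\begin{proof}
For each $j$, Lemmas~\ref{lem:sigma} and~\ref{lem:part2} impose a condition on the positions in $D_j$ and another on the positions in $L_j$. Once we have taken the union over the possible choices of $K_j$, $T_j$, $\ell_j$ and the orderings of $L_j$, these conditions involve disjoint sets of vertices, and so are independent. The vertex with label $0$ lies in $J_0$ with probability $w_0$.

Fix $j\geq1$ and write $w:=w_j$ and $d:=|L_j|$. Let $m_j$ be the number of fresh vertices with label $j$, so that $m_j\geq d$. Let $\phi_j$ be the proportion of orderings of $L_j$ that are valid, with $\phi_j=1$ if $d=0$.

By Lemma~\ref{lem:part2}~(b), $K_j$ is a subset of a set of at most $d$ vertices that is determined by $a$. So, by Lemma~\ref{lem:part2}~(a) and~\eqref{eq:schedule}, the condition on $D_j$ has probability at most
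\begin{equation}\label{eq:Dpart}
2^d(8q)^BB^{m_j-d}w^{|D_j|}.
\end{equation}

Now consider $L_j$, assuming that $d\geq1$. There are at most $d+1\leq2^d$ choices for $\ell:=\ell_j$, and at most $2^d$ for $T_j$. By Lemma~\ref{lem:part2}~(c) and Lemma~\ref{lem:paths}, the number of choices for the ordering that $\sigma$ induces on $L_j$ is then at most
\[
d!\min\{\phi_j,\psi_\ell\}\leq d!\,\phi_j^{1-\eps}\psi_\ell^{\eps}.
\]
Each of these leaves at most $8^d$ choices for the left-to-right ordering of $L_j$, by Lemma~\ref{lem:sigma}. Put $\tau:=|T_j|\leq B\ell$. The probability that $T_j$ lies in $Y_j$ and $L_j\setminus T_j$ lies in $Z_j$, each in its prescribed order, is
\[
\frac{|Y_j|^\tau}{\tau!}\cdot\frac{|Z_j|^{d-\tau}}{(d-\tau)!}\leq\frac{(8q)^{B\ell}(2Bw)^d}{d!}.
\]
With $x:=2(8q)^{B/\eps}=O(1)$, we have
\[
(8q)^{B\ell}\psi_\ell^{\eps}=\Big(\frac{x^\ell}{\ell!}\cdot\frac{d^\ell}{\ell!}\Big)^{\eps}\leq e^{x+d}.
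\]
Hence the condition on $L_j$ has probability at most
\begin{equation}\label{eq:Lpart}
e^x(64eBw)^d\,\phi_j^{1-\eps},
\end{equation}
and this bound is trivially true when $d=0$.

It remains to relate the numbers $\phi_j$ to $\Phi(a)$. For each vertex of $L_j$ that has a neighbour in $D_j$, choose one such neighbour. In a random ordering of $D_j\cup L_j$, all the chosen vertices precede all of $L_j$ with probability at least $\binom{2d}{d}^{-1}\geq4^{-d}$, independently of the ordering induced on $L_j$. If this happens and the ordering of $L_j$ is valid, then every vertex with label $j$ has an earlier neighbour. Therefore
\[
\prod_{j=1}^M\phi_j\leq\Phi(a)\prod_{j=1}^M4^{|L_j|}.
\]
Now multiply \eqref{eq:Dpart} and~\eqref{eq:Lpart} over all $j$. The lemma follows, since $2\cdot64e\cdot4<1400$ and $e^{O(M)}=k^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
For each schedule, H\"older's inequality, Lemma~\ref{lem:fresh} and~\eqref{eq:Q} give
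\[
\sum_a\pi(a)(1400B)^{m(a)}\Phi(a)^{1-\eps}\leq\Big(\sum_a\pi(a)A^{m(a)}\Big)^{\eps}\Big(\sum_a\pi(a)\Phi(a)\Big)^{1-\eps}\leq Q(F)^{1-\eps}.
\]
Summing the bound of Lemma~\ref{lem:weight} over all labellings and over the $k^{O(1)}$ schedules, and using~\eqref{eq:good}, we obtain $P(F)\leq k^{O(1)}Q(F)^{1-\eps}$.
\end{proof}

We finish with the doubling argument of Aizenman and Lebowitz~\cite{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}~(ii)]
We may assume that $\eps<1$. Let $C\geq1$ be the constant given by Theorem~\ref{thm:ineq} for $\eps/4$, and let $\gamma<\eps/(2C+2)$. A merge at most doubles the size of the largest cluster. So, if some cluster reaches size $k$, then there is an arc of $i$ pieces, with $k\leq i<2k$, whose holders solve it on their own.

The holders of a given arc form a uniformly random $i$-set $U$, in a uniformly random order, and $\E\,Q(G[U])=Q_i(G)\leq Q_k(G)$. By Theorem~\ref{thm:ineq} and Jensen's inequality, they solve the arc with probability
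\[
\E\,P(G[U])\leq(2k)^CQ_k(G)^{1-\eps/4}\leq(2k)^Cn^{-1-\eps/2}.
\]
There are at most $nk$ arcs to consider, and $k(2k)^Cn^{-\eps/2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Again assume that $\eps<1$, and choose $k$ as in the sparse or dense case of Section~2. In both cases $Q_k(G)\leq n^{-1-\eps/2}$ for large $n$; in the dense case this follows from~\eqref{eq:dom}. If $\gamma$ is small enough, then Theorem~\ref{thm:cluster}~(ii) applies with $\eps/2$ in place of $\eps$. So with high probability no cluster reaches size $k$.
\end{proof}

\section{Particular networks}

\begin{proof}[Proof of Corollary~\ref{cor:examples}~(a)]
For the first assertion we may assume that $\eps<1$. Apply \eqref{eq:sparse} and Theorem~\ref{thm:cluster}~(ii) with $k=\lfloor(\log n)/(1-\eps)\rfloor$.

For the second, put $p:=d/n$. By Theorem~\ref{thm:main}~(i), it suffices to show that
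\begin{equation}\label{eq:spectral}
Q(G)\geq\exp\big(-\pi^2/(6hp)\big).
\end{equation}
Let $v_1,v_2,\dots$ be independent uniform vertices. Let $U_i$ be the set of vertices with a neighbour among $v_1,\dots,v_i$, and put $x_i:=|U_i|/n$. Thus $x_1=p$ and $x_{i+1}-x_i\leq p$. The standard eigenvalue bound~\cite{AM} states that at least $hd|U|(n-|U|)/n$ edges leave any set $U$. So, given the past and given that $v_{i+1}\in U_i$, the mean of $x_{i+1}-x_i$ is at least $hp(1-x_i)$.

Let $g(x):=\log(1/x)/(1-x)$, with $g(1):=1$. By Jensen's inequality, the conditional mean of
\[
\mathbf 1\{v_{i+1}\in U_i\}\exp\big(g(x_i)(x_{i+1}-x_i)/(hp)\big),
\]
given the past, is at least $x_i\exp\big(g(x_i)(1-x_i)\big)=1$. Since $g$ is decreasing,
\[
\sum_ig(x_i)(x_{i+1}-x_i)\leq\sum_i\int_{x_i-p}^{x_{i+1}-p}g(x)\,dx\leq\int_0^1g(x)\,dx=\frac{\pi^2}6 .
\]
Hence every initial segment of $(v_i)$, and so the whole sequence, is successive with probability at least $\exp(-\pi^2/(6hp))$. Deleting repetitions gives a uniformly random ordering and preserves this property, which proves~\eqref{eq:spectral}.
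\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}~(b)]
It suffices to show that $Q(G)=n^{-1/c+o(1)}$. Note that $(n/r)\log(n/r)\sim(\log n)/c$, and fix $0<\eta<1/4$.

For the lower bound, place $m:=\lceil n/((1-2\eta)r)\rceil$ disjoint arcs of $\lfloor\eta r\rfloor$ people as evenly as possible round the circle. If the $i$th vertex of the ordering lies in the $i$th arc for each $i\leq m$, then these vertices are successive and dominating. So $Q(G)\geq(\lfloor\eta r\rfloor/n)^m$.

For the upper bound, expose the ordering one vertex at a time. While it is successive, the people within distance $r$ of the exposed vertices form an arc. Suppose that this arc contains at most $(1-\eta)n$ people. Then at least $\eta n$ unexposed vertices lie outside it, at most $2r$ lie inside it and would lengthen it (each by at most $r$), and the rest would leave it unchanged. The next vertex of one of the first two kinds is of the second kind with probability at most $2r/(\eta n)$. For the ordering to be successive, this must happen at least $(1-\eta)n/r-3$ times in a row. Thus $Q(G)\leq(2r/(\eta n))^{(1-\eta)n/r-3}$. Now let $\eta\to0$ in both bounds.
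\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}~(c)]
Choose $b$ so that $1/b\leq\xi\leq b$. The function $\theta$ is decreasing and satisfies $\theta(y)\leq-b\log(1-e^{-y/b})$, so $0<\lambda_\xi<\infty$. With high probability $\delta(G)=\Omega(n/\log n)$. By \eqref{eq:dom} and Theorem~\ref{thm:main}, it therefore suffices to show that with high probability $Q_k(G)=n^{-\lambda_\xi/c+o(1)}$, where $k:=\lceil(\log n)^3\rceil$.

For a non-empty set $X$ of at most $k$ people, put $y(X):=p\sum_{u\in X}\xi_u$. Given the weights in $X$, the variables
\[
\mathbf 1\{v\text{ has a neighbour in }X\}\,e^{\theta(y(X))\xi_v},\qquad v\notin X,
\]
are independent, have mean $1$, and are bounded by a fixed power of $\log n$. By Hoeffding's inequality and a union bound, with high probability their average is within $n^{-1/3}$ of $1$ for every such $X$.

Fix a graph with this property. Let $v_1,v_2,\dots$ be a random ordering, and put $y_i:=y(\{v_1,\dots,v_i\})$. Conditioning on one vertex at a time gives
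\[
\E\Big[\mathbf 1\{v_1,\dots,v_k\text{ is successive}\}\exp\Big(\frac1p\sum_{i=1}^{k-1}\theta(y_i)(y_{i+1}-y_i)\Big)\Big]=1+o(1).
\]
The sum differs from $\int_{y_1}^{y_k}\theta(y)\,dy$ by at most $pb\,\theta(p/b)=o(1)$. Since $y_1\leq pb\to0$ and $y_k\geq pk/b\to\infty$, it equals $\lambda_\xi+o(1)$, uniformly over all orderings. Hence $Q_k(G)=\exp(-(\lambda_\xi+o(1))/p)$, as required.
\end{proof}

Finally we turn to the heavy-tailed networks left open in~\cite{BCDS}.

\begin{proposition}\label{prop:heavy}
Let $1<\alpha<2$, and let $G$ be given by the configuration model with independent degrees, each taking the value $i\geq3$ with probability proportional to $i^{-\alpha}$. (One degree is increased by $1$ if their sum is odd.) Then $\P(G\text{ solves }C_n)\to0$.
\end{proposition}

\begin{proof}
The sum $\Sigma$ of the degrees and the second largest degree both have order $n^{1/(\alpha-1)}$ in probability. So we may assume that the second largest degree is at least $\eta\Sigma$ for a fixed $\eta>0$, at the cost of a probability that tends to $0$ with $\eta$. Let $k:=\lceil(\log n)^2\rceil$, and consider the arcs $I$ of the ring with $k\leq|I|\leq2k$. With high probability none of them contains both of the two vertices of largest degree, and each contains at least $\beta k$ vertices of degree $3$, for some constant $\beta>0$. Condition on such degrees and positions. At least $\eta\Sigma$ half-edges then lie outside each arc $I$.

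Pair the half-edges of the degree-$3$ vertices of $I$ one vertex at a time, skipping any vertex that has already received an edge. At least $\beta k/4$ vertices are examined, and each has all three partners outside $I$ with conditional probability at least $(\eta/2)^3$. So $G[I]$ is connected with probability at most $(1-\eta^3/8)^{\beta k/4}=o(n^{-2})$. Thus with high probability none of these arcs is ever a cluster, and no cluster reaches size $k$.
\end{proof}

\end{document}
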